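\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\E}{{\cal E}}
\begin{document}

\title{ANOMALOUS EXPONENTS OF KRAICHNAN'S MODEL BEYOND THE
$\varepsilon$ EXPANSION: RAPIDLY CONVERGENT ALGEBRAIC APPROXIMANTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact anomalous exponents of a passive scalar in a Gaussian, white-in-time
velocity field are obtained as limits of roots of explicit finite determinants.
The construction applies to structure functions of every even order, to every
dimension $d\ge2$ and to every roughness $0<\varepsilon<2$, including the
Kolmogorov value. The matrices of the $p$th approximation have size polynomial
in $p$, and their elements are known in closed form. The error is proved to be
at most $C\exp(-cp^{a})$ with $a=\min\{1/4,\,1-\varepsilon/2\}$. For rational
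$\varepsilon$, each exponent can therefore be computed in a time polynomial in
the number of digits required.
\end{abstract}

\maketitle

Much of what is understood about turbulent intermittency comes from Kraichnan's
model of passive advection \cite{Kraichnan}; see \cite{FGV} for a review. Its
anomalous exponents can be expanded around limits in which the scalar becomes
Gaussian. The case of main physical interest, $d=3$ and $\varepsilon=4/3$, lies
far from these limits. In this paper the exponents are determined by a
convergent procedure that needs no small parameter.

The scalar obeys the equation
\begin{equation}
\partial_t\theta+({\bf v}\cdot\nabla)\theta=\nu_0\Delta\theta+f .
\end{equation}
The Gaussian source $f$ has the correlator $\delta(t-t')\,{\cal C}(r)$, where
${\cal C}$ is smooth, isotropic and compactly supported, and ${\cal C}(0)>0$.
The velocity is Gaussian, with spectrum
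$\propto\delta(t-t')P_{ab}({\bf k})k^{-d-\varepsilon}$, where $P_{ab}$ is the
transverse projector, $d\ge2$ and $0<\varepsilon<2$. We work in the usual
inertial-range limit, in which $\nu_0$ and the infrared cut-off of the velocity
are removed. In suitable units the velocity then enters only through the
divergence-free tensor
\begin{equation}
K_{ab}({\bf r})=\frac{r^{\varepsilon}}{d-1}
\Bigl[(d-1+\varepsilon)\delta_{ab}-\varepsilon\frac{r_ar_b}{r^2}\Bigr]
={\rm const}\int d{\bf k}\,(1-\cos{\bf k}\cdot{\bf r})\,
\frac{P_{ab}({\bf k})}{k^{d+\varepsilon}} .
\label{K}
\end{equation}

We use two standard properties of this limit \cite{FGV,slow,Hak}. First, the
stationary correlators
$F_N=\langle\theta({\bf x}_1)\cdots\theta({\bf x}_N)\rangle$ are the moments of
a homogeneous isotropic random field, are bounded \cite{Hak}, and satisfy
\begin{equation}
-MF_N=G_N\equiv\sum_{i<j}{\cal C}(r_{ij})F_{N-2},\qquad
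M=-\sum_{i<j}K_{ab}({\bf x}_i-{\bf x}_j)\,\partial_{ia}\partial_{jb} .
\label{Hopf}
\end{equation}
Here $r_{ij}=|{\bf x}_i-{\bf x}_j|$, and the points $i,j$ are omitted from
$F_{N-2}$. Second, in relative coordinates $e^{tM}$ takes a product
$\mu({\bf x}_1)\cdots\mu({\bf x}_N)$ to the velocity average of the same product
of advected densities $\mu_t$, and $\mu_t$ has the same total mass as $\mu$.

We are interested in the structure functions
$S_N(r)=\langle[\theta({\bf r})-\theta(0)]^N\rangle$ of even order $N=2n$ and in
their exponents
\begin{equation}
\zeta_N=\liminf_{r\to0}\frac{\ln S_N(r)}{\ln r}=n\gamma+\Delta_n,\qquad
\gamma\equiv2-\varepsilon .
\label{zeta}
\end{equation}
The exact two-point solution gives $\zeta_2=\gamma$. By H\"older's inequality
$\zeta_N$ is concave in $N$, so that
\begin{equation}
0\le\zeta_N\le\zeta_{N-2}+\gamma\le n\gamma<N .
\label{concave}
\end{equation}

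The anomalies $\Delta_n$ were found to first order in $\varepsilon$ in \cite{GK}
and to first order in $1/d$ in \cite{CFKL}, from the zero modes of $M$. The
renormalization group identifies them with the dimensions of the powers of the
dissipation rate. In this way Adzhemyan, Antonov, Vasil'ev and their coworkers
obtained the terms of order $\varepsilon^2$ and $\varepsilon^3$
\cite{RG,cube,AAV}, and raised the problem of extrapolation to
$\varepsilon\sim1$. An instanton solution is available at large $d$ \cite{BL},
and the first-order formula has recently been proved for a class of frozen flows
\cite{AZ}. For finite $\varepsilon$ and $d$ there are numerical solutions of the
three-point problem \cite{three} and Monte Carlo estimates of $\zeta_4$ and
$\zeta_6$ \cite{MC}. None of these results comes with an error bound for
$\zeta_N$, $N\ge4$, at given finite $\varepsilon$ and $d$.

Our approximants are defined as follows. Let $x$ be a configuration of $N$ points
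modulo translations. It has $D=(N-1)d$ components, and
$dx=\prod_{i<N}d({\bf x}_i-{\bf x}_N)$. Put
\begin{equation}
R^2=\sum_{i<j}r_{ij}^2,\qquad w=1+R^2,\qquad \kappa=N+2+Nd,\qquad
A=-M-x\cdot\nabla-D .
\end{equation}
Let $W_p$ be the space spanned by the symmetrizations over the points of the
functions
\begin{equation}
\prod_{i<j}r_{ij}^{2m_{ij}}\,
\exp\Bigl(-\sum_{e\in{\cal T}}4^{l_e}r_e^2\Bigr),\qquad
\sum_{i<j}m_{ij}\le p,\quad l_e\le p ,
\label{basis}
\end{equation}
where ${\cal T}$ is any tree connecting the $N$ points, $r_e$ is the length of
its edge $e$, and $m_{ij}$, $l_e$ are nonnegative integers. Its dimension is
$O(p^{(N-1)(N+2)/2})$. For a basis $\varphi_\alpha$ of $W_p$ consider the
equation
\begin{equation}
\det({\cal A}-\sigma{\cal B})=0,\qquad
{\cal A}_{\alpha\beta}=\int dx\,w^\kappa\varphi_\alpha A\varphi_\beta,\qquad
{\cal B}_{\alpha\beta}=\int dx\,w^\kappa\varphi_\alpha\varphi_\beta .
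\label{det}
\end{equation}
No integrals remain to be done here. Every element is a finite combination of
derivatives with respect to the $c_{kl}$ of the Gaussian integral
\begin{equation}
\int dx\,r_{ij}^{s}\exp\Bigl(-\sum_{k<l}c_{kl}r_{kl}^2\Bigr)
=\frac{\pi^{D/2}}{\Psi^{d/2}}\,
\frac{\Gamma\bigl((d+s)/2\bigr)}{\Gamma(d/2)}
\Bigl(\frac{\partial\ln\Psi}{\partial c_{ij}}\Bigr)^{s/2},\qquad
\Psi=\sum_{\cal T}\prod_{e\in{\cal T}}c_e ,
\label{master}
\end{equation}
taken at $s=0$ or $s=\varepsilon-2$. Indeed, $\Psi$ is the determinant of the
quadratic form by the matrix-tree theorem, and each component of
${\bf x}_i-{\bf x}_j$ has the variance
$\frac12\partial\ln\Psi/\partial c_{ij}$.

Let $s_1\le s_2\le\dots$ be the real parts of those roots of (\ref{det}) that
have $\re\sigma<N$, counted with multiplicity, and continue the list by
$N,N,\dots$ Let $s'_1\le s'_2\le\dots$ be the corresponding list for $N-1$
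points, with the same $\kappa$ and the same bound $N$. The approximant is the
first entry at which the two lists part:
\begin{equation}
\zeta_N^{(p)}=s_j,\quad\mbox{where $j$ is the least index with }s'_j-s_j>1/p .
\label{rule}
\end{equation}

Our main result is the following. {\it For every even $N\ge4$, every $d\ge2$ and
every $0<\varepsilon<2$ there are constants $C,c>0$ such that, for all
sufficiently large $p$,
\begin{equation}
\bigl|\zeta_N^{(p)}-\zeta_N\bigr|\le C\exp(-cp^{a}),\qquad
a=\min\{1/4,\gamma/2\}.
\label{main}
\end{equation}
If $\varepsilon$ is rational, then $\zeta_N$, and with it $\Delta_n$, can be
computed to accuracy $\delta$ in a number of bit operations polynomial in
$\ln(1/\delta)$.}

The proof has three stages. We show first that the roots of (\ref{det}) converge
to the eigenvalues of $A$, with no spurious ones. We then locate $\zeta_N$ among
these eigenvalues. Finally we obtain the rate from analytic estimates for the
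eigenfunctions, which hold uniformly when groups of points approach each other.

Several ideas are borrowed. The zero and slow modes of the second stage are those
of \cite{slow}. Local estimates of the symbol of $M$ near coinciding points were
proved in \cite{Hak}. Polynomial weights in self-similar variables are used as in
\cite{GW}. Gaussians with a geometric sequence of widths come from quantum
chemistry, where rapid convergence has been proved for Coulomb problems
\cite{Gauss}, and the combination of geometric scales with growing polynomial
degree is that of the $hp$ finite element method \cite{hp}.

Below, $C$ and $c$ are positive constants that may depend on $N,d,\varepsilon$
and may change from line to line. All three stages rest on a few properties of
the symbol of $M$. For sets of vectors $\xi=(\xi_i)$, $\eta=(\eta_i)$ with zero
sums define
\begin{equation}
q(\xi,\eta)=-\frac12\sum_{i,j}\xi_i\cdot K({\bf x}_i-{\bf x}_j)\bar\eta_j,
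\qquad
q(\xi)\equiv q(\xi,\xi)={\rm const}\int\frac{d{\bf k}}{k^{d+\varepsilon}}
\Bigl|P({\bf k})\sum_i\xi_ie^{{\rm i}{\bf k}\cdot{\bf x}_i}\Bigr|^2 .
\label{q}
\end{equation}
Then $-\int\bar uMu=\int q(\nabla u)\equiv\E(u)$. For a nonempty proper subset
$S$ of the points, let $\rho_S$ be its distance from the remaining ones and let
$\xi_S=\sum_{i\in S}\xi_i$. Let $\partial_S$ be the derivative under a rigid
translation of $S$ along a fixed unit vector. We claim that
\begin{equation}
\rho_S^{\varepsilon}|\xi_S|^2\le Cq(\xi),
\label{lower}
\end{equation}
\begin{equation}
|\partial_S^jq(\xi,\eta)|\le j!\,(C/\rho_S)^j\,q(\xi)^{1/2}q(\eta)^{1/2},
\qquad j\ge1 .
\label{analytic}
\end{equation}

To prove (\ref{lower}), choose $\ell$ between $10^{-N^2-1}\rho_S$ and
$\rho_S/100$ so that no $r_{ij}$ lies in $(\ell,10\ell]$. The points then fall
into groups of diameter at most $\ell$, more than $10\ell$ apart, and each group
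lies inside or outside $S$. Take a smooth solenoidal field that equals a given
unit vector ${\bf e}$ on the unit ball and vanishes outside the ball of radius
two. Scale it by $\ell$, centre one copy at a point of each group in $S$, and
call the sum ${\bf V}$. Then
${\bf e}\cdot\xi_S=\sum_i\xi_i\cdot{\bf V}({\bf x}_i)$, the transform
$\hat{\bf V}$ is transverse, and
$\int d{\bf k}\,k^{d+\varepsilon}|\hat{\bf V}|^2\le C\ell^{-\varepsilon}$. The
Schwarz inequality and (\ref{q}) give (\ref{lower}).

To prove (\ref{analytic}), take a spanning tree of minimal length, with edge
vectors ${\bf y}_e={\bf x}_{e+}-{\bf x}_{e-}$. Removal of $e$ leaves a component
$S_e$ containing $e+$, and minimality gives $\rho_{S_e}=r_e$. With
$\xi_e=\xi_{S_e}$ we have
$q(\xi,\eta)=\frac12\sum_{e,f}\xi_e\cdot K_{ef}\bar\eta_f$, where
\[
K_{ef}=K({\bf x}_{e+}-{\bf x}_{f-})+K({\bf x}_{e-}-{\bf x}_{f+})
-K({\bf x}_{e+}-{\bf x}_{f+})-K({\bf x}_{e-}-{\bf x}_{f-}).
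\]
Translate $S$ by a complex vector of length at most $c\rho_S$. Every difference
${\bf x}_i-{\bf x}_j$ changes by at most $cr_{ij}$. For small $c$ it therefore
stays in a cone where $K$ is holomorphic, with derivatives of order $j$ bounded
by $C_jr^{\varepsilon-j}$. Let $r_e\le r_f$. If the two edges are at a distance
$\ell\ge4r_f$, the bound on second derivatives gives
$|K_{ef}|\le Cr_er_f\ell^{\varepsilon-2}\le Cr_er_f^{\varepsilon-1}$. Otherwise
we treat each end of $f$ separately. Its contribution is $O(r_e^\varepsilon)$ if
it lies within $4r_e$ of $e$, and $O(r_e^\varepsilon+r_er_f^{\varepsilon-1})$ by
the bound on first derivatives if it does not. Since $0<\varepsilon<2$, in all
cases $|K_{ef}|\le C(r_er_f)^{\varepsilon/2}$. By (\ref{lower}) the translated
form is bounded by $Cq(\xi)^{1/2}q(\eta)^{1/2}$, and Cauchy's inequality gives
(\ref{analytic}). From $x\cdot\xi=\sum_e{\bf y}_e\cdot\xi_e$ and (\ref{lower}) we
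also obtain
\begin{equation}
|x\cdot\xi|^2\le CR^\gamma q(\xi).
\label{dil}
\end{equation}

Next, $M\ln r_{ij}=(d-\gamma)r_{ij}^{-\gamma}$ with $d>\gamma$, and
$q(\nabla\ln r_{ij})=r_{ij}^{-\gamma}$. Multiplication by $|u|^2$, integration by
parts and the Schwarz inequality give the Hardy inequality
\begin{equation}
\int\rho^{-\gamma}|u|^2\le C\,\E(u),\qquad \rho\equiv\min r_{ij} .
\label{Hardy}
\end{equation}
Let $V_0$ consist of the functions for which $q(\nabla u)$ and
$(1+\rho^{-\gamma})|u|^2$ are integrable. Cutting off at small $\rho$ and large
$R$ shows that smooth functions with compact support in $\rho>0$ are dense in
$V_0$. Thus (\ref{Hardy}) holds on $V_0$, and equations need only be checked at
noncoinciding points. Put $H_\kappa=w^{-\kappa/2}L^2$ and
$V_\kappa=w^{-\kappa/2}V_0$, with
\[
(u,v)_\kappa=\int w^\kappa u\bar v,\qquad |u|_\kappa^2=(u,u)_\kappa,\qquad
\|u\|_\kappa^2=\E(w^{\kappa/2}u)+|u|_\kappa^2 .
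\]
The embedding $V_\kappa\subset H_{\kappa-1}$ is compact: large $R$ is controlled
by the weight, small $\rho$ by (\ref{Hardy}), and on the remaining compact set
$q$ is uniformly positive by (\ref{lower}). For a real multiplier $\chi$,
integration by parts gives
\begin{equation}
\re\int\chi^2\bar u\,Au=\E(\chi u)+
\int\Bigl[\chi\,x\cdot\nabla\chi-\frac D2\chi^2-q(\nabla\chi)\Bigr]|u|^2 .
\label{energy}
\end{equation}
For weak solutions this is justified by a cut-off at large $R$, whose
contribution vanishes in the limit when $\chi u\in V_0$. The spectral problems
below are posed on functions invariant under $O(d)$ and under permutations of the
points.

We turn to the first stage. By (\ref{dil}) the form $(Au,v)_\kappa$ is bounded on
$V_{\kappa+1}\times V_\kappa$ and on $V_\kappa\times V_{\kappa+1}$. For
$\chi=w^{\kappa/2}$ the square bracket in (\ref{energy}), divided by $\chi^2$, is
bounded and tends to $\kappa-D/2>N+3$ at infinity. Hence there is a constant $b$
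such that
\begin{equation}
B_\sigma=A-\sigma+b/w\quad\mbox{satisfies}\quad
\re(B_\sigma u,u)_\kappa\ge\|u\|_\kappa^2\quad\mbox{for }\re\sigma\le N+2 .
\label{coercive}
\end{equation}
For $g\in H_{\kappa-1}$ define $u=T_p(\sigma)g\in W_p$ by
\begin{equation}
(B_\sigma u,v)_\kappa=b\,(g,v)_{\kappa-1}\quad\mbox{for all }v\in W_p .
\label{Gal}
\end{equation}
Then $\|T_pg\|_\kappa\le b|g|_{\kappa-1}$. Moreover, $\det(1-T_p(\sigma))$ equals
the determinant (\ref{det}) divided by that of the matrix of $B_\sigma$, which
has no zeros for $\re\sigma\le N+2$.

Every $v\in V_{\kappa+1}$ is a limit of elements of $W_p$, because the Hermite
expansion of a test function converges in the Schwartz topology. Let
$\sigma_p\to\sigma$, and let $g_p\to g$ weakly in $H_{\kappa-1}$. Any weak limit
of $T_p(\sigma_p)g_p$ in $V_\kappa$ then solves $B_\sigma u=bg/w$. By
(\ref{coercive}) this solution is unique; call it $T(\sigma)g$. The compact
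embedding makes the convergence strong in $H_{\kappa-1}$, so $T_p\to T$ in
operator norm, locally uniformly in $\sigma$. If instead $|\sigma_p|\to\infty$,
division of (\ref{Gal}) by $\sigma_p$ shows that the weak limit is zero, and so
$T_p(\sigma_p)\to0$ in norm. Likewise $T(\sigma)\to0$ as $|\sigma|\to\infty$.

Thus $1-T(\sigma)=B_\sigma^{-1}(A-\sigma)$, with $T$ compact and holomorphic. In
the half-plane $\re\sigma\le N+1$ the spectrum of $A$ on $H_\kappa$ therefore
consists of finitely many eigenvalues, of finite algebraic multiplicities
$\nu_N(\sigma)$. The resolvent is uniformly bounded away from them, and the roots
of (\ref{det}) in this half-plane stay in a bounded set. We now use the operator
Rouch\'e theorem \cite{GS}: if $1-T$ is invertible on a contour and $T_p\to T$
uniformly on it, the two families eventually have the same total multiplicity
inside. It follows that {\it exactly $\nu_N(\sigma)$ roots of} (\ref{det}) {\it
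tend to each eigenvalue $\sigma$ in the half-plane, and the roots have no other
limit points there.} The same holds for $N-1$ points.

In the second stage we interpret these eigenvalues. Call an invariant function
$Z$ a scaling mode of degree $\sigma$ if
\[
(x\cdot\nabla-\sigma)^mZ=0,\qquad M^mZ=0
\]
for some $m$, and all $M^jZ$ belong locally to $V_0$. These are the zero modes
and their slow descendants \cite{slow}, with logarithms allowed. We show that,
for $\re\sigma\le N+1$, they form a space of dimension $\nu_N(\sigma)$.

The transpose of $A$ is $A^\dagger=x\cdot\nabla-M$, with domain in
$V_{-\kappa}$; this follows by applying the preceding argument to the transposed
equations (\ref{Gal}). Its generalized eigenspace ${\cal G}(\sigma)$ has
dimension $\nu_N(\sigma)$. When $\kappa$ increases, this space can only grow,
while that of $A$ can only shrink. Hence neither depends on $\kappa$.

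Let a row $Y$ be a basis of ${\cal G}(\sigma)$, with $A^\dagger Y=YJ$, and put
$Y_t(x)=Y(e^tx)$. Then
\[
A^\dagger Y_t=Y_tJ-(1-e^{-\gamma t})MY_t .
\]
The quotients $(Y_t-Y)/t$ are bounded in $H_{-\kappa-1}$ by (\ref{dil}). This
equation and the analogue of (\ref{energy}) for $A^\dagger$ then bound them in
$V_{-\kappa-1}$. So $x\cdot\nabla Y$ and $MY$ belong to $V_{-\kappa-1}$. Since
$A^\dagger M=M(A^\dagger-\gamma)$, the operator $M$ maps ${\cal G}(\sigma)$ into
${\cal G}(\sigma-\gamma)$, and a finite power of it annihilates
${\cal G}(\sigma)$. The identity
\begin{equation}
(x\cdot\nabla)\,e^{M/\gamma}=e^{M/\gamma}A^\dagger ,
\end{equation}
in which the exponential is a finite sum, shows that $e^{M/\gamma}$ maps
${\cal G}(\sigma)$ into the scaling modes. Conversely, the scaling modes and
their images under $M^j$ belong to $V_{-\kappa}$ by power counting, and
$e^{-M/\gamma}$ is the inverse map.

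A symmetric function is called reducible if it has the form $Z=\sum_ig$, where
$g$ is a symmetric function of $N-1$ points and the $i$th term omits
${\bf x}_i$. The inclusion matrix between the subsets of sizes $N-1$ and $N$ of a
set of $2N-1$ elements is invertible \cite{Gottlieb}. Hence, after $N$ arbitrary
points are added, $g$ is a fixed linear combination of values of $Z$. So $g$ is
unique and inherits the invariance and local regularity of $Z$. The map
$g\mapsto Z$ commutes with $M$ and with dilations. The reducible modes of degree
$\sigma$ thus form a subspace of dimension $\nu_{N-1}(\sigma)$. We claim that
\begin{equation}
\zeta_N=\min\{\re\sigma:\ \nu_N(\sigma)>\nu_{N-1}(\sigma)\}.
\label{dominance}
\end{equation}
This is the zero-mode dominance of \cite{GK,CFKL,slow}. We derive it here because
those references establish it only perturbatively.

Let $\mu$ be a real test function with zero integral, and write
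$\theta(\mu_r)=\int d{\bf x}\,\mu({\bf x})\theta(r{\bf x})$. Let $u$ be the
$O(d)$ average of $\int d{\bf y}\prod_i\mu({\bf x}_i+{\bf y})$, and let
$u_r(x)=r^{-D}u(x/r)$. Then $\int F_Nu_r=\langle\theta(\mu_r)^N\rangle$. Put
$v(\tau)=e^{-\tau A}u$. A change of variables gives $e^{tM}u_r=v(\tau)_\ell$,
where $\ell=re^\tau$ and $\ell^\gamma=r^\gamma+\gamma t$. Equation (\ref{Hopf})
then yields, for $\lambda>r$,
\begin{equation}
\langle\theta(\mu_r)^N\rangle=\int F_N\,v\bigl(\ln(\lambda/r)\bigr)_\lambda
+\int_r^\lambda d\ell\,\ell^{\gamma-1}\int G_N\,
v\bigl(\ln(\ell/r)\bigr)_\ell .
\label{Duhamel}
\end{equation}
A semigroup on a Hilbert space decays exponentially if its resolvent is bounded
in the corresponding closed half-plane \cite{Pruss}. Let $s<N+1$ differ from the
real parts of the eigenvalues, and let $P_\sigma$ be the spectral projectors.
By the first stage,
\begin{equation}
v(\tau)=\sum_{\re\sigma<s}e^{-\tau A}P_\sigma u+O(e^{-s\tau})
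\quad\mbox{in }H_\kappa .
\label{expansion}
\end{equation}

Suppose that all modes with $\re\sigma\le\zeta_N$ were reducible. The function
$u$ annihilates reducible functions, so $|v(\tau)|_\kappa=O(e^{-s\tau})$ for some
$s\in(\zeta_N,\zeta_N+1)$. The function $v(\tau)$ annihilates every function that
is independent of one of the points. In $G_N$ we may therefore replace
${\cal C}(r)$ by ${\cal C}(r)-{\cal C}(0)=O(r^2)$. We may also group the fields
in $F_{N-2}$ into pairs and replace each $\theta_k\theta_l$ by
$-\frac12(\theta_k-\theta_l)^2$. By H\"older's inequality the inner integral in
(\ref{Duhamel}) is then $O\bigl(\ell^{2+s'}(r/\ell)^s\bigr)$, with
$s'=\max\{0,\zeta_{N-2}-1\}$. By (\ref{concave}) we have $\gamma+2+s'>s$, so
(\ref{Duhamel}) with $\lambda=1$ gives $\langle\theta(\mu_r)^N\rangle=O(r^s)$ for
every $\mu$.

Now write $\theta({\bf r})-\theta(0)$ as the difference of two local averages at
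scale $r$, plus the telescoping series of local averages at scales $2^{-j}r$
around each of the two points. Every term has the form $\theta(\mu_\ell)$, up to
a translation. Minkowski's inequality gives $S_N=O(r^s)$, which contradicts
(\ref{zeta}). Hence an irreducible mode with $\re\sigma\le\zeta_N$ exists.

For the converse take $s<\zeta_N$, so that
$\langle\theta(\mu_r)^N\rangle=O(r^s)$. The function $v(\tau)$ is an average of
products of $N$ identical densities of zero mass. On such a product $G_N$ is
nonnegative, so the last term of (\ref{Duhamel}) is nonnegative. Let $\psi$ be
real, with $\hat\psi$ smooth and compactly supported away from ${\bf k}=0$. The
spectral measure of $\theta$ is isotropic and is not concentrated at the origin.
Its average over dilations in a suitable compact interval $I\subset(0,\infty)$
therefore has a density bounded below on the support of $\hat\psi$. It follows
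that, for every density $\mu$,
\[
\int(\psi*\mu)^N\le C_\psi\Bigl(\int|\hat\psi\hat\mu|^2\Bigr)^n
\le C_\psi\Bigl(\int_Id\lambda\,\langle\theta(\mu_\lambda)^2\rangle\Bigr)^n
\le C_\psi\int_Id\lambda\,\langle\theta(\mu_\lambda)^N\rangle .
\]
Apply this to the densities that make up $v(\tau)$, and use (\ref{Duhamel}). With
$g_\psi=\int d{\bf y}\prod_i\psi({\bf y}-{\bf x}_i)$ we get
\[
0\le\int g_\psi v(\tau)\le C_\psi\int_Id\lambda\int F_N\,v(\tau)_\lambda
=O(e^{-s\tau}).
\]
By (\ref{expansion}), $\int g_\psi P_\sigma u=0$ whenever $\re\sigma<s$.
Polarization in $\psi$ shows that the Fourier transform of $P_\sigma u$ vanishes.
Thus every element of ${\cal G}(\sigma)$ is annihilated by all our functions $u$.
Polarization in $\mu$ shows that its mixed derivatives
$\partial_{1a_1}\cdots\partial_{Na_N}$ vanish, so it is reducible, and so is its
image under $e^{M/\gamma}$. This proves (\ref{dominance}).

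We come to the third stage. Let a row $U$ be a basis of the generalized
eigenspace of $A$ at $\sigma$, where $\re\sigma\le N+1$. Choose it so that
$AU=UJ$ with $\|J-\sigma\|\le1/4$. We shall find $U_p$ with components in $W_p$
such that
\begin{equation}
\|U-U_p\|_{\kappa+1}\le\delta_p\equiv C\exp(-cp^a).
\label{approx}
\end{equation}
The difficulty is visible already for two points, where the lowest eigenfunction
is $\exp(-r^\gamma/\gamma)$. It has both a cusp and a slowly decaying tail. For
more points the singularities lie on intersecting subspaces, on which $M$
degenerates.

We first bound the contributions of small $\rho$ and large $R$ by Agmon's method
\cite{Agmon}. Use (\ref{energy}) with
\[
\chi=w^{\kappa/2}e^{h_1+h_2},\qquad h_1=\min\{\beta R^\gamma,m\},\qquad
h_2=\beta\min\{\ln_+(1/\rho),m\}.
\]
For small $\beta>0$ we have $x\cdot\nabla h_1\ge3q(\nabla h_1)$, since
$q(\nabla R^\gamma)\le CR^\gamma$. Also $x\cdot\nabla h_2\ge-\beta$ and
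$q(\nabla h_2)\le\beta^2\rho^{-\gamma}$, and the last term is absorbed by
(\ref{Hardy}). Because $\kappa-D/2>\re\sigma+2$, there is an $R_0$ independent of
$m$ such that
\[
\E(\chi U)+\int\chi^2|U|^2\le C\int_{R\le R_0}(1+\rho^{-2\beta})|U|^2<\infty .
\]
Letting $m\to\infty$, using (\ref{Hardy}) and decreasing $\beta$, we obtain
\begin{equation}
\int(1+\rho^{-\beta})\,e^{\beta R^\gamma}
\bigl[q(\nabla U)+(1+\rho^{-\gamma})|U|^2\bigr]<\infty .
\label{decay}
\end{equation}

The central estimate is
\begin{equation}
\Bigl(\int_{\rho_S\ge s}|\partial_S^mU|^2\Bigr)^{1/2}\le(Cm/s)^m,
\qquad 0<s\le1,\quad m\ge1 .
\label{cluster}
\end{equation}
No restriction is placed here on the distances inside $S$ or inside its
complement. Put $u_j=\partial_S^jU$, and let $M^{(i)}$ be the divergence-form
operator with the symbol $\partial_S^iq$. Since
$[\partial_S,x\cdot\nabla]=\partial_S$,
\begin{equation}
Au_j=u_j(J+j)+\sum_{i=1}^j\binom ji M^{(i)}u_{j-i}.
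\label{commuted}
\end{equation}
For $0\le j\le m$ let $\Omega_j$ be the region $\rho_S\ge s(1+j/m)/2$, and let
$E_j^2=\int_{\Omega_j}q(\nabla u_j)$. By (\ref{lower}),
\begin{equation}
\|u_j\|_{L^2(\Omega_{j-1})}\le Cs^{-\varepsilon/2}E_{j-1}.
\label{gain}
\end{equation}
Choose $\chi$ as a function of $\rho_S$ that equals one on $\Omega_j$, vanishes
outside $\Omega_{j-1}$ and has slope at most $2m/s$. Then
$|x\cdot\nabla\chi|\le Cm$ and $q(\nabla\chi)\le Cm^2s^{-\gamma}$. Insert
(\ref{commuted}) into (\ref{energy}). By (\ref{gain}), the terms without
$M^{(i)}$ contribute at most $C(m/s)^2E_{j-1}^2$. By (\ref{analytic}) and
$\binom ji i!\le m^i$, the term with $M^{(i)}$ contributes at most
\[
(Cm/s)^iE_{j-i}\,\bigl[\E(\chi u_j)^{1/2}+C(m/s)E_{j-1}\bigr].
\]
The same computation with difference quotients shows inductively that $E_j$ is
finite. It follows that
\[
E_j\le\sum_{i=1}^j(Cm/s)^iE_{j-i},\qquad\mbox{and hence}\qquad
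E_j\le(2Cm/s)^jE_0 .
\]
Together with (\ref{gain}) this proves (\ref{cluster}).

We now cut $U$ into pieces, each of which has one definite scale for every
distance. Let $\chi_0(t)$ equal one for $t\le1$ and zero for $t\ge4$, with
derivatives of order $m$ bounded by $(Cm^2)^m$. Put
$\eta_0(r)=1-\chi_0(4r^2)$ and $\eta_l(r)=\chi_0(4^lr^2)-\chi_0(4^{l+1}r^2)$ for
$l\ge1$. For an integer $Q$ and an array ${\bf l}=(l_{ij})$ with
$0\le l_{ij}\le Q$, define
\begin{equation}
U_{\bf l}=U\,\chi_0(R^2/Q^{2/\gamma})\prod_{i<j}\eta_{l_{ij}}(r_{ij}).
\end{equation}
The sum of these pieces is $\chi U$, where
$q(\nabla\chi)\le C(1+\rho^{-\gamma})$ and $\chi=1$ unless $\rho\le2^{-Q}$ or
$R^\gamma\ge Q$. By (\ref{decay}),
\begin{equation}
\Bigl\|U-\sum_{\bf l}U_{\bf l}\Bigr\|_{\kappa+1}\le Ce^{-cQ}.
\label{tail}
\end{equation}

For each ${\bf l}$ choose a spanning tree that maximizes $\sum_el_e$, and use the
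coordinates ${\bf z}_e=2^{l_e+1/2}{\bf y}_e$. A derivative with respect to
${\bf y}_e$ is a derivative $\partial_{S_e}$. It affects only the pairs separated
by $S_e$, and for these pairs $l_{ij}\le l_e$ by maximality. In particular,
$\rho_{S_e}\ge2^{-l_e-1}$ on the support of $U_{\bf l}$. Then (\ref{cluster}) and
the Leibniz rule give, for each Cartesian coordinate $z$,
\[
\|\partial_z^mU_{\bf l}\|_{L^2(dx)}\le(Cm^2)^m,\qquad
|z|\le CQ^{1/\gamma}\ \mbox{ on the support}.
\]
Move the derivatives in $(z^2-\partial_z^2)^m$ to the right. The terms with $j$
commutations have the form $z^i\partial_z^{2m-2j-i}$, and the moduli of their
coefficients add up to at most $2^m(2m)^{2j}$. For the oscillator
${\cal N}=\sum_z(z^2-\partial_z^2)$, whose summands are positive and commute,
this implies
\[
\|{\cal N}^mU_{\bf l}\|_{L^2}\le\bigl[C(m^2+Q^{1/\gamma})^2\bigr]^m .
\]
Let $\Pi_p$ truncate the Hermite expansion in ${\bf z}$ at total degree $2p$, so
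that ${\cal N}\ge p$ on the remainder. The norm $\|\cdot\|_{\kappa+1}$ is bounded
by $C2^{CQ}\|{\cal N}^{\kappa+3}\cdot\|_{L^2}$. Therefore, for $m\ge\kappa+3$,
\begin{equation}
\|(1-\Pi_p)U_{\bf l}\|_{\kappa+1}\le
C\,2^{CQ}p^{\kappa+3}\bigl[C(m^2+Q^{1/\gamma})^2/p\bigr]^m .
\label{Hermite}
\end{equation}
Take $m=\lfloor c_1p^{1/4}\rfloor$ and $Q=\lfloor c_2p^a\rfloor$, with $c_1$
small and $c_2$ much smaller. The square bracket is then less than $1/e$, and the
factor $e^{-m}$ outweighs both the prefactor and the number of pieces, which is
at most $(Q+1)^{N^2}$. Each $\Pi_pU_{\bf l}$ is a polynomial of degree at most
$2p$ times one of the Gaussians in (\ref{basis}). Averaging over $O(d)$ turns it
into a polynomial in the $r_{ij}^2$ times the same Gaussian. Neither this
averaging nor symmetrization changes $U$ or increases the error. So (\ref{tail})
and (\ref{Hermite}) prove (\ref{approx}).

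The passage from eigenfunctions to eigenvalues follows the usual pattern
\cite{Osborn}. Let $A_p$ be the operator on $W_p$ with the matrix
${\cal B}^{-1}{\cal A}$. The residual ${\cal R}_p=A_pU_p-U_pJ$ satisfies
$|({\cal R}_p,v)_\kappa|\le C\delta_p\|v\|_\kappa$ for $v\in W_p$. For $\omega$
on a small circle around $\sigma$, the operators $(1-T_p(\omega))^{-1}$ are
bounded uniformly in large $p$. With (\ref{coercive}) this gives
$\|(A_p-\omega)^{-1}{\cal R}_p\|_\kappa\le C\delta_p$, and so
\[
(A_p-\omega)^{-1}U_p=U_p(J-\omega)^{-1}+O(\delta_p).
\]
Integrate around the circle against $1$ and against $\omega$. For the spectral
projector $P_p$, whose rank is $\nu=\nu_N(\sigma)$, we find
\[
P_pU_p=U+O(\delta_p),\qquad A_pP_pU_p=P_pU_pJ+O(\delta_p).
\]
Thus $P_pU_p$ is a well-conditioned basis of the range of $P_p$, in which $A_p$
has the matrix $J+O(\delta_p)$. All $\nu$ roots lie within $C\delta_p^{1/\nu}$ of
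$\sigma$. The same holds for $N-1$ points.

Consequently the lists $s_j$ and $s'_j$ differ from the corresponding exact lists
by at most $C\exp(-cp^a)$. Since $\nu_N\ge\nu_{N-1}$, relation (\ref{dominance})
says that at the first place where the exact lists differ, the $N$-point entry
equals $\zeta_N$ and the other entry is larger. For large $p$ the threshold $1/p$
is below this gap and above the errors. The rule (\ref{rule}) then selects this
entry, which proves (\ref{main}).

It remains to count operations for rational $\varepsilon$. The only obstacle is
that ${\cal B}$ may be nearly singular. Our argument used only two properties of
$W_p$: it approximates test functions, and it satisfies (\ref{approx}). The
approximants constructed for both purposes have coefficients of size at most
$\exp(p^C)$ in the family (\ref{basis}). Indeed, this is true of their Cartesian
coefficients, and passing to the variables $r_{ij}^2$ means solving an integer
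linear system of polynomial size with entries bounded by $\exp(p^C)$.

Diagonalize ${\cal B}$ to an accuracy much better than $\eta=\exp(-p^{C'})$, and
discard the directions whose computed eigenvalues are below $2\eta$. The
discarded part $u$ of an approximant has $|u|_\kappa\le\eta^{1/2}\exp(p^C)$, and
integration by parts gives $\|u\|_{\kappa+1}^2\le|u|_\kappa\exp(p^C)$. For large
$C'$ this is negligible, so (\ref{main}) holds for the reduced spaces as well. On
them the matrix ${\cal B}^{-1}{\cal A}$ has polynomial size and norm at most
$\exp(p^{C''})$. Its eigenvalues are therefore determined to accuracy $2^{-p}$ by
polynomially many digits of the quantities (\ref{master}) and their derivatives.
These digits, the characteristic polynomial and its roots can all be computed in
polynomial time \cite{Pan}. Taking $p$ of order $[\ln(1/\delta)]^{1/a}$ completes
the proof.

We close with some remarks on the scope of the result. The three-loop formula
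leaves an error of order $\varepsilon^4$, which is uncontrolled at
$\varepsilon=4/3$. There (\ref{main}) holds with $a=1/4$, and the error falls
faster than any power of the matrix size. The same roots give, at the same kind
of rate, the degrees of the other isotropic scaling modes, which govern
corrections to scaling; any prescribed half-plane is reached by increasing
$\kappa$. On the other hand, we have not evaluated the approximants numerically
or estimated the constants in (\ref{main}), and no uniformity is claimed for
$N\to\infty$ or at the ends of the interval $0<\varepsilon<2$. The argument
neither supplies the coefficient of $\varepsilon^4$ nor decides whether the
$\varepsilon$ series converges. It also relies on the closed equations
(\ref{Hopf}), so it does not extend as it stands to velocities with a finite
correlation time or to the Navier--Stokes equation.

\end{document}
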